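\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gmin}{g_{\min}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}

\title{The least genus of a curve on the Prym variety of a very general cyclic cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

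\begin{document}

\begin{abstract}
Every complex abelian variety is a quotient of the Jacobian of a curve, but the least possible genus of that curve is rarely known. We determine it for Prym varieties of cyclic covers. Let $X\to C$ be a very general cyclic cover of degree $d\ge 7$, ramified or not, of a curve of genus $h\geq 9$. We prove that a curve whose Jacobian surjects onto the Prym variety has genus at least that of $X$. The same holds in every degree if $h\ge6$ and there are at least $8h$ branch points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
For a complex abelian variety $A$, let $\gmin(A)$ be the least genus of a smooth connected projective curve $D$ with a surjective homomorphism $\Jac D\to A$. Equivalently, it is the least geometric genus of an irreducible curve generating $A$. One has $\gmin(A)\ge\dim A$, with equality exactly when $A$ is isogenous to a Jacobian. Several open problems about this invariant are collected in \cite[\S5]{Report}.

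Prym varieties come with an evident candidate for the minimal curve. Let $\pi:X\to C$ be a cyclic cover whose group is generated by $\sigma$, and let $P=(1-\sigma)\Jac X$ be its Prym variety. As recorded in \emph{loc.\ cit.},
\[
\dim P\ \le\ \gmin(P)\ \le\ g(X)=\dim P+g(C).
\]
The problem is to locate $\gmin(P)$ in this interval for a very general cover. The upper bound is not always attained. For instance, the Prym variety of a general \'etale double cover of a curve of genus $3$ or $4$ is itself a Jacobian. We show that it is attained as soon as the degree and the genus exceed small absolute constants.

\begin{theorem}[Corollary \ref{cor:main}]\label{thm:A}
Let $X\to C$ be a very general cyclic cover of degree $d$ of a curve of genus $h$, with $r\ge 0$ branch points and any prescribed local monodromy. Let $P$ be its Prym variety. Then
\[
\gmin(P)=g(X)
\]
in each of the following cases:
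\begin{enumerate}
\item $d\ge7$ and $h\ge9$;
\item $d\ge9$ and $h\ge6$;
\item $d\geq 2$, $h\ge6$ and $r\ge8h$.
\end{enumerate}
\end{theorem}

This is a consequence of an inequality which holds in every degree. We write $\tau(d)$ for the number of positive divisors of $d$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:B}
Let $P$ be the Prym variety of a very general cyclic cover of degree $d\ge2$ of a curve of genus $h\ge6$. Then
\[
\gmin(P)\ \ge\ \dim P+\min\Big\{h,\ \frac{\dim P-d-\tau(d)+2}{5}\Big\}.
\]
\end{theorem}

\begin{remark}
We do not determine $\gmin(P)$ when $d\le6$ and there are few branch points. For those covers Theorem \ref{thm:B} gives only a lower bound, of size $\frac65\dim P-O(1)$. We prove nothing for $h\le5$.
\end{remark}

\subsection{Setup}
We work over $\C$. Curves are smooth, connected and projective unless they are called nodal. We write $A\sim A'$ for isogenous abelian or semi-abelian varieties, and $A_\Q=A(\C)\otimes\Q$. A \emph{factor} of $A$ is an isogeny factor. A curve \emph{dominates} another if it has a non-constant morphism to it.

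\begin{definition}
Let $d\ge2$ and $h\geq1$, and let $\mathbf a=(a_1,\dots,a_r)$ be non-zero elements of $\Z/d\Z$ with sum $0$. A \emph{cover of type} $(d,h,\mathbf a)$ is a connected Galois cover $\pi:X\to C$ with group $\langle\sigma\rangle\cong\Z/d\Z$, where $g(C)=h$, branched at points $b_1,\dots,b_r$ with local monodromy $\sigma^{a_i}$ at $b_i$.
\end{definition}

The covers of a given type form an irreducible moduli space, by a theorem of Nielsen (see \cite{Catanese}). \emph{Very general} means outside a countable union of proper closed subsets of this space.

\subsection{Approach}
Suppose that $\Jac D\sim P\times W$ with $\dim W<h$. We degenerate $X$ to the nodal curve obtained from a cover $X'\to C'$, with $g(C')=h-1$, by gluing $\sigma^ix$ to $\sigma^iy$ for all $i$. We keep $X'$ fixed and let the points $x,y\in X'$ vary. The curve $D$ degenerates too, and we study the components of its limit.

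Since $W$ is small, one of these components has a Jacobian made up mostly of factors of the fixed abelian variety $\Jac X'$. By an inequality of Xiao, such a component $D_1$ cannot move with $(x,y)$. On the other hand, the extension class of the limiting Jacobian does move. Comparing extension classes produces maps $u$ and $f$ from $X'$ and $D_1$ to a common abelian variety, with
\begin{equation}\tag{$\dagger$}\label{eq:dagger}
u(X')-u(X')=f(D_1)-f(D_1).
\end{equation}
A curve can be recovered from its difference surface, and we deduce that some component dominates $X'$. This gives $g(D)\ge g(X)-1$. A second look at the extension class rules out equality.

\subsection{Overview}
Section \ref{s:cover} describes the simple factors of the Jacobian of a very general cyclic cover and the maps from the cover to them. Section \ref{s:rigid} contains the rigidity statement and the analysis of \eqref{eq:dagger}. In Section \ref{s:degen} we set up the degeneration and compare extension classes. Section \ref{s:bounds} proves the two theorems.

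\subsection{Related work}
Pirola \cite{Pirola} gave a quadratic lower bound for the genus of curves on a very general abelian variety. Bardelli and Pirola \cite{BP} showed that a curve of genus $g$ on a very general Jacobian of dimension $g\geq4$ is birational to the given curve. The idea of degenerating to a nodal curve and comparing difference surfaces is theirs. It was developed, together with rigidity properties of curves of small genus, by Naranjo and Pirola \cite{NP} for Prym varieties of \'etale double covers and by Marcucci \cite{Marcucci} for Jacobians. See \cite{dGFS} for recent work on abelian varieties that are not isogenous to Jacobians. We know of no earlier determination of $\gmin(P)$ for covers of degree $d\ge3$ of curves of large genus.

\section{The Jacobian of a very general cyclic cover}\label{s:cover}

Throughout this section, $\pi:X\to C$ is a very general cover of type $(d,h,\mathbf a)$ with $h\ge5$. In particular $C$ and its branch points are very general. We will use that a map of degree $n\ge2$ from $C$ to a curve has target $\PP^1$, and that $n\ge(h+2)/2$.

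\begin{notation}
Write $V=H^0(X,\omega_X)=\bigoplus_\chi V_\chi$, where $\chi$ runs over the characters of $\langle\sigma\rangle$. Correspondingly
\[
\pi_*\omega_X=\bigoplus_\chi\omega_C\otimes L_\chi,\qquad V_\chi=H^0(C,\omega_C\otimes L_\chi).
\]
The line bundles $L_\chi$ have the following standard properties (see \cite{Pardini}).
\begin{itemize}
\item $L_\chi\cong\cO_C$ if and only if $\chi=1$.
\item $L_\chi^{d}\cong\cO_C(\sum_i m_{\chi,i}b_i)$ with $0\le m_{\chi,i}<d$. The integer $m_{\chi,i}$ determines the restriction of $\chi$ to the inertia group at $b_i$.
\item $L_\chi\otimes L_\psi\cong L_{\chi\psi}$ if $\psi$ is trivial on all inertia groups.
\end{itemize}
By Riemann--Roch, $\dim V_\chi=h-1+\deg L_\chi\ge h-1$ for $\chi\ne1$.
\end{notation}

\subsection{The eigenbundles}

\begin{lemma}\label{lem:bundles}
\leavevmode
\begin{enumerate}
\item The line bundles $L_\chi$ are pairwise non-isomorphic.
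\item Each $\omega_C\otimes L_\chi$ is globally generated.
\item For $\chi\ne1$, the map defined by $|\omega_C\otimes L_\chi|$ is birational onto its image.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The classes of the very general points $b_i$ are linearly independent in $\Pic C$. If $L_\chi\cong L_\psi$, then $m_{\chi,i}=m_{\psi,i}$ for all $i$, so $\psi\chi^{-1}$ is trivial on all inertia groups. Hence $L_{\psi\chi^{-1}}\cong\cO_C$ and $\psi=\chi$.

(2) We may assume that $\chi\ne1$. A point $z$ is a base point only if $H^0(\cO_C(z)\otimes L_\chi^{-1})\ne0$. Then $L_\chi\cong\cO_C(z)$, or $L_\chi\cong\cO_C(z-z')$ with $z'\ne z$.

In the first case $dz$ is linearly equivalent to $\sum m_{\chi,i}b_i$, and at least two of the $m_{\chi,i}$ are non-zero. As the $b_i$ vary, the second class sweeps out a variety of dimension at least $2$, while the classes $dz$ form a curve. So this does not happen for general $b_i$.

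In the second case $z-z'$ is torsion, so $C$ has a map to $\PP^1$ that is totally ramified at $z$ and $z'$. Such a map has at most $2h$ further branch points. Curves with such a map depend on at most $2h-1<3h-3$ moduli.

(3) Otherwise the map factors through a map $C\to\PP^1$ of degree $n\ge(h+2)/2$, and $\omega_C\otimes L_\chi$ and all its sections are pulled back from some $\cO_{\PP^1}(m)$. Thus
\[
h-1\ \le\ \dim V_\chi=mn-h+1\ \le\ m+1.
\]
This gives $m\ge h-2\ge3$, and also $m\le h/(n-1)\le2$.
\end{proof}

\subsection{Simple factors}
For \'etale covers the next lemma also follows from the monodromy computation in \cite{Looijenga}. We give a direct proof.

\begin{lemma}\label{lem:end}
We have $\End(\Jac X)\otimes\Q=\Q[\sigma]\cong\prod_{e\mid d}\Q(\zeta_e)$.
\end{lemma}

\begin{proof}
Let endomorphisms act on $V$ by pull-back, and let $\dagger$ be the Rosati involution. For $\omega,\omega'\in V$ put
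\[
\mu(\omega,\omega')=\sum_{i=0}^{d-1}\sigma^{i*}(\omega\omega')\in H^0(X,\omega_X^{2})^\sigma.
\]
The space $H^0(X,\omega_X^2)^\sigma$ is the cotangent space to the moduli space of covers, and $\mu$ is, up to a constant, the codifferential of the period map. As the cover is very general, an endomorphism $\phi$ of $\Jac X$ extends to all nearby covers. It therefore commutes with the derivative of the period map, which means that
\begin{equation}\label{eq:adj}
\mu(\phi\omega,\omega')=\mu(\omega,\phi^\dagger\omega')\qquad\text{for all }\omega,\omega'\in V.
\end{equation}

At a point $z\in C$ that is not a branch point, $\mu$ is given by a non-degenerate form on the fibre of $\pi_*\omega_X$. By Lemma \ref{lem:bundles}(2), $V$ surjects onto this fibre. So \eqref{eq:adj} shows that if $\omega$ vanishes in the fibre at $z$, then so does $\phi\omega$. Hence $\phi$ preserves the kernel of the surjection $V\otimes\cO_C\to\pi_*\omega_X$ generically, and so everywhere. In other words, the action of $\phi$ on $V$ comes from an endomorphism of the bundle $\pi_*\omega_X$.

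Let $\mathcal A\subset\End_\C(V)$ be the complex span of the endomorphisms of $\Jac X$. It contains the projections onto the $V_\chi$, which are polynomials in $\sigma$. It is closed under adjoints for the Hodge metric, since the adjoint of $\phi$ is $\phi^\dagger$. Suppose that an element of $\mathcal A$ has a non-zero component $V_\chi\to V_\psi$. The composite of this component with its adjoint is non-zero. So there are non-zero maps $L_\chi\to L_\psi\to L_\chi$, and $\chi=\psi$ by Lemma \ref{lem:bundles}(1).

It follows that each $\phi$ acts on $V_\chi$ by a scalar $\phi_\chi$, and that $\phi^\dagger$ acts by $\overline{\phi_\chi}$. Since $\mu$ pairs $V_\chi$ non-trivially with $V_{\chi^{-1}}$, equation \eqref{eq:adj} gives $\phi_{\chi^{-1}}=\overline{\phi_\chi}$. The algebra $\End(\Jac X)\otimes\R$ acts faithfully on $V$, so its dimension is at most $d$. As every $V_\chi$ is non-zero, $\Q[\sigma]$ already has dimension $d$.
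\end{proof}

\begin{notation}\label{not:B}
For $e\mid d$, let $B_e$ be the factor of $\Jac X$ cut out by $\Q(\zeta_e)$, and let $X_e=X/\langle\sigma^e\rangle$. By Lemma \ref{lem:end}, the $B_e$ are simple and pairwise non-isogenous. We have $B_1\sim\Jac C$, and the Prym variety is isogenous to $\prod_{e>1}B_e$. For $e>1$,
\[
\dim B_e=\sum_{\operatorname{ord}\chi=e}\dim V_\chi\ \ge\ \varphi(e)(h-1)\ \ge\ 4,
\]
where $\varphi$ is Euler's function.
\end{notation}

\begin{lemma}\label{lem:birational}
Let $e>1$ divide $d$, and let $u:X\to B_e$ be a non-constant morphism. Then the normalisation of $u(X)$ dominates $X_e$.
\end{lemma}

\begin{proof}
Since $B_e$ is simple and occurs once in $\Jac X$, the pull-back under $u$ of the space of $1$-forms on $B_e$ is $\bigoplus_{\operatorname{ord}\chi=e}V_\chi$. Fix $\chi$ of order $e$. Let $Z\subset X\times X$ be an irreducible curve on which $u\circ\mathrm{pr}_1=u\circ\mathrm{pr}_2$. As $u$ is finite, $Z$ dominates both factors. On $Z$ we have $\mathrm{pr}_1^*\omega=\mathrm{pr}_2^*\omega$ for all $\omega\in V_\chi$.

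By Lemma \ref{lem:bundles}(3), the ratios of elements of $V_\chi$ generate the function field of $C$. Hence $\pi\circ\mathrm{pr}_1=\pi\circ\mathrm{pr}_2$ on $Z$, so $Z$ is the graph of some $\sigma^i$. Then $\chi(\sigma^i)=1$, that is, $e\mid i$. So a general fibre of $u$ lies in a fibre of $X\to X_e$, and the latter map factors through the normalisation of $u(X)$.
\end{proof}

\section{Rigidity and difference surfaces}\label{s:rigid}

The two lemmas of this section concern curves mapping to a fixed abelian variety. They do not involve covers.

\subsection{Curves with a large fixed factor}

\begin{theorem}[Xiao \cite{Xiao}]\label{thm:xiao}
Let $S\to T$ be a non-isotrivial fibration of a smooth projective surface over a curve, whose general fibre is a curve of genus $g\ge2$. Then $q(S)-g(T)\le(5g+1)/6$.
\end{theorem}

Recall that $q(S)-g(T)$ is the dimension of the constant part of the Jacobian of the generic fibre.

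\begin{lemma}\label{lem:rigid}
Let $A$ be an abelian variety. Up to isomorphism, there are only countably many curves $E$ such that $\Jac E\sim A\times W$ for some $W$ with $\dim A\ge5\dim W+2$.
\end{lemma}

\begin{proof}
Fix $w=\dim W$, and put $n=\dim A$ and $g=n+w\geq2$. The pairs consisting of a curve $E$ of genus $g$ with a level structure and a surjection $\Jac E\to A$ are parametrised by countably many varieties. If uncountably many $E$ occur, then one of these varieties contains a curve along which $E$ varies. This gives a non-isotrivial fibration of genus $g$ whose constant part has dimension at least $n$. By Theorem \ref{thm:xiao}, $6n\le5(n+w)+1$, so $n\le5w+1$.
\end{proof}

\subsection{Recovering a curve from its differences}
Statements of the following kind go back to \cite{BP}.

\begin{lemma}\label{lem:difference}
Let $B$ be a simple abelian variety of dimension at least $4$, and let $u:X\to B$ and $f:E\to B$ be non-constant morphisms from curves. Then $u(X)-u(X)$ is a surface. If it is contained in $f(E)-f(E)$, then $f(E)$ is a translate of $u(X)$ or of $-u(X)$.
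\end{lemma}

\begin{proof}
We use local coordinates on the curves and regard derivatives as vectors in the Lie algebra of $B$. As $u(X)$ generates $B$, the values of $u'$ span this Lie algebra. By the Wronskian criterion, the first four derivatives of $u$ are independent at a general point. Taking $y$ close to $x$, we see that
\begin{equation}\label{eq:four}
u'(x),\ u''(x),\ u'(y),\ u''(y)\quad\text{are linearly independent}
\end{equation}
for general $(x,y)\in X\times X$. In particular $\Sigma=u(X)-u(X)$ is a surface.

Now suppose that $\Sigma\subset f(E)-f(E)$. Both are irreducible, so they are equal. Near a general point of $\Sigma$, the equation
\[
u(x)-u(y)=f(p)-f(q)
\]
makes $(x,y)$ and $(p,q)$ two systems of local coordinates on $\Sigma$. We may assume that \eqref{eq:four} holds there. The non-zero vector $f'(p)$ is tangent to $\Sigma$, so
\[
f'(p)=\alpha\,u'(x)+\beta\,u'(y)
\]
for holomorphic functions $\alpha,\beta$ with no common zero. Differentiate with respect to $q$, keeping $p$ fixed. By \eqref{eq:four}, the coefficients of $u''(x)$ and $u''(y)$ vanish:
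\[
\alpha\,\frac{\partial x}{\partial q}=\beta\,\frac{\partial y}{\partial q}=0.
\]
Hence one of $x,y$ is independent of $q$. If it is $x$, then fixing $p$ gives $f(q)=u(y)+\text{constant}$ along an arc on which $q$ varies. If it is $y$, we get $f(q)=-u(x)+\text{constant}$. Two irreducible curves that share an arc are equal.
\end{proof}

\section{Degeneration and extension classes}\label{s:degen}

From now on we fix a type $(d,h,\mathbf a)$ with $h\ge6$. We write $X\to C$ for covers of this type and $P$ for their Prym varieties.

\begin{notation}\label{not:Xprime}
Fix a very general cover $\pi:X'\to C'$ of type $(d,h-1,\mathbf a)$, with Prym variety $P'$. Section \ref{s:cover} applies to it, and $B_e$ and $X'_e$ now refer to this cover. By Riemann--Hurwitz,
\[
g(X')=g(X)-d,\qquad\dim P'=\dim P-d+1.
\]
Let $x,y\in X'$ have distinct images in $C'$, neither a branch point. Let $X_{x,y}$ be the nodal curve obtained by gluing $\sigma^ix$ to $\sigma^iy$ for $0\le i<d$, and put
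\[
P_{x,y}=(1-\sigma)\Pic^0(X_{x,y}).
\]
\end{notation}

\subsection{Extension classes}\label{ss:ext}
A semi-abelian variety $G$ with torus $T$ and abelian quotient $A$ is classified by a homomorphism $c_G$ from the character group of $T$ to the dual of $A$. This construction is functorial. So an isogeny $G\sim G_1\times G_2$ identifies $c_G\otimes\Q$ with the direct sum of $c_{G_1}\otimes\Q$ and $c_{G_2}\otimes\Q$.

Let $D_0$ be a connected nodal curve with dual graph $\Gamma$, and let $D_1,D_2,\dots$ be the components of its normalisation. Then $\Pic^0(D_0)$ has abelian quotient $J=\prod_{i\geq1}\Jac D_i$, which we identify with its dual. Its classifying map
\[
c:H_1(\Gamma,\Z)\to J
\]
sends a cycle to the sum, over its oriented edges, of the difference of the two preimages of the corresponding node (see \cite[\S2]{Alexeev}). The group $H_1(\Gamma,\Z)$ is generated by circuits, and a circuit visits each vertex at most once. So for a circuit $\gamma$, the component of $c(\gamma)$ in $\Jac D_i$ is either $0$ or of the form $p-q$ with $p,q\in D_i$.

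For $X_{x,y}$ the graph consists of $d$ loops, with classes $\sigma^i(x-y)\in\Jac X'$. Therefore $P_{x,y}$ has a torus of dimension $d-1$ and an abelian quotient isogenous to $P'$. After tensoring with $\Q$, the image of its classifying map is
\begin{equation}\label{eq:image}
\Q[\sigma]\,(1-\sigma)(x-y)\subset P'_\Q.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $g\geq2$. Either a very general cover of type $(d,h,\mathbf a)$ has no curve of genus $g$ whose Jacobian surjects onto $P$, or the following holds. For every $(x,y)$ as in Notation \ref{not:Xprime} there is a connected nodal curve $D_0$ of arithmetic genus $g$ such that
\[
\Pic^0(D_0)\sim P_{x,y}\times W_0
\]
for some semi-abelian variety $W_0$.
\end{lemma}

\begin{proof}
The triples consisting of a cover, a curve $D$ of genus $g$ and a surjection $\Jac D\to P$ are parametrised by countably many varieties. If none of them dominates the moduli space of covers, we are in the first case. So suppose that one of them, $S$, does.

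The cover $X_{x,y}\to X_{x,y}/\langle\sigma\rangle$ is \'etale over the node. Smoothing the node deforms it to covers of type $(d,h,\mathbf a)$. As these covers form an irreducible space, $X_{x,y}$ lies in the closure of the image of $S$ in the space of admissible covers. So there is a point of $S$ over $K=\C((t))$ whose cover $X_K$ has stable reduction $X_{x,y}$. After a finite extension of $K$, the corresponding curve $D_K$ has stable reduction $D_0$.

Write $\Jac D_K\sim P_K\times W_K$. For a curve with semistable reduction, the identity component of the special fibre of the N\'eron model of its Jacobian is $\Pic^0$ of the reduction \cite[Ch.~9]{BLR}. Factors of an abelian variety with semi-abelian reduction have semi-abelian reduction, and isogenies extend to N\'eron models. The identity component of the special fibre for $P_K=(1-\sigma)\Jac X_K$ is thus isogenous to $P_{x,y}$. Passing to special fibres gives the result.
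\end{proof}

\subsection{Choice of the nodes}

\begin{definition}\label{def:R}
Let $\cR$ be the set of isomorphism classes of curves $E$ such that $\Jac E\sim A\times W$, where $A$ is a product of copies of the $B_e$ (for $e\mid d$, including $e=1$) and $\dim A\ge5\dim W+2$.
\end{definition}

By Lemma \ref{lem:rigid}, the set $\cR$ is countable. It depends only on $X'$, so we may choose the nodes after it.

\begin{lemma}\label{lem:xy}
There is a pair $(x,y)$ as in Notation \ref{not:Xprime} such that the following hold for every divisor $e>1$ of $d$ and every non-constant morphism $u:X'\to B_e$.
\begin{enumerate}
\item $u(x)\ne u(y)$.
\item If $E\in\cR$ and $f:E\to B_e$ is a non-constant morphism with $u(x)-u(y)\in f(E)-f(E)$, then $E$ dominates $X'_e$.
\item If $f:X'\to B_e$ is a morphism and $p,q\in X'$ are such that $\pi(p)-\pi(q)$ is torsion in $\Jac C'$, then $u(x)-u(y)\ne f(p)-f(q)$.
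\end{enumerate}
\end{lemma}

\begin{proof}
The conditions depend on $u$ and $f$ only up to translation, so there are countably many choices of $(e,u,E,f)$. It is enough to show that each choice excludes at most countably many proper closed subsets of $X'\times X'$. This is clear for (1).

In (2), the pairs with $u(x)-u(y)\in f(E)-f(E)$ form a closed subset. If it is proper, we exclude it. If not, then $f(E)$ is a translate of $\pm u(X')$ by Lemma \ref{lem:difference}, and $E$ dominates $X'_e$ by Lemma \ref{lem:birational}.

In (3), the pairs $(p,q)$ in question lie in countably many fibres of the non-constant map $(p,q)\mapsto\pi(p)-\pi(q)$. So the points $f(p)-f(q)$ lie in countably many closed subsets of dimension at most $1$. None of these contains the surface $u(X')-u(X')$.
\end{proof}

\subsection{Components of the limit}

\begin{proposition}\label{prop:key}
Let $(x,y)$ be as in Lemma \ref{lem:xy}, and let $D_0$ be a connected nodal curve with $\Pic^0(D_0)\sim P_{x,y}\times W_0$. Use the notation of \S\ref{ss:ext}. Let $e>1$ divide $d$. Suppose that $B_e$ occurs exactly once as a factor of $J$, and number the components so that it is a factor of $\Jac D_1$.
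\begin{enumerate}
\item There are a circuit $\gamma$, for which $c(\gamma)$ has component $p-q$ in $\Jac D_1$, and non-constant morphisms $f:D_1\to B_e$ and $u:X'\to B_e$, such that
\[
f(p)-f(q)=u(x)-u(y).
\]
\item If $D_1\in\cR$, then $D_1$ dominates $X'_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be the dual of the abelian quotient of $W_0$. The given isogeny yields $J\sim P'\times W$, and splits $c\otimes\Q$ accordingly. Let $F:J\to B_e$ and $\beta:\Jac X'\to B_e$ be the projections, which are homomorphisms up to isogeny. Since $B_e$ occurs only once in $J$, the map $F$ vanishes on $W$ and on $\Jac D_i$ for $i\ne1$. By \eqref{eq:image},
\[
F\big(c(H_1(\Gamma,\Q))\big)=\Q(\zeta_e)\cdot\beta(x-y)\subset(B_e)_\Q.
\]
The right-hand side is non-zero, by Lemma \ref{lem:xy}(1) applied to the multiples of $\beta$. So there is a circuit $\gamma$ with $F(c(\gamma))\ne0$. Write $p-q$ for the component of $c(\gamma)$ in $\Jac D_1$. Then
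\[
F(p-q)=a\,\beta(x-y)\quad\text{in }(B_e)_\Q,\text{ for some }a\in\Q(\zeta_e)^\times.
\]
For a sufficiently divisible integer $N$, both $NF$ and $Na\beta$ are homomorphisms, and the equation multiplied by $N$ holds in $B_e$. Composing them with Abel--Jacobi maps gives $f$ and $u$. This proves (1), and (2) follows from Lemma \ref{lem:xy}(2).
\end{proof}

\section{Genus bounds}\label{s:bounds}

We now prove the results stated in the introduction.

\begin{theorem}\label{thm:main}
Let $P$ be the Prym variety of a very general cover of type $(d,h,\mathbf a)$, with $h\ge6$. Then
\[
\gmin(P)\ \ge\ \dim P+\min\Big\{h,\ \frac{\dim P-d-\tau(d)+2}{5}\Big\}.
\]
\end{theorem}

\begin{proof}
Suppose not. Then for some $g=\dim P+k$ with
\begin{equation}\label{eq:k}
0\le k\le h-1\qquad\text{and}\qquad5k+\tau(d)\le\dim P',
\end{equation}
the second alternative of Lemma \ref{lem:limit} holds. Take $(x,y)$ as in Lemma \ref{lem:xy}. We obtain a nodal curve $D_0$ of arithmetic genus $g$ with $\Pic^0(D_0)\sim P_{x,y}\times W_0$ and $\dim W_0=k$. In the notation of \S\ref{ss:ext},
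\[
J=\prod_{i\geq 1}\Jac D_i\sim P'\times W,\qquad\dim W\le k.
\]
For each $i$ write $\Jac D_i\sim A_i\times W_i$, where $A_i$ is a product of copies of the $B_e$ and no $B_e$ is a factor of $W_i$. Then $\prod_iW_i$ is a factor of $W$.

\smallskip
\textbf{Step 1: some $B_e$ is a factor of $W$.}
Suppose that none is. Then $\prod_iA_i\sim P'$, so each $B_e$ with $e>1$ occurs exactly once in $J$, and $B_1$ does not occur. At most $\tau(d)-1$ of the $A_i$ are non-zero. If all of these satisfied $\dim A_i\le5\dim W_i+1$, we would have
\[
\dim P'\le5k+\tau(d)-1,
\]
contrary to \eqref{eq:k}. So some $D_i$ lies in $\cR$, and its Jacobian has a factor $B_e$ with $e>1$. By Proposition \ref{prop:key}(2), $D_i$ dominates $X'_e$, and hence $C'$. But then $B_1\sim\Jac C'$ is a factor of $J$, a contradiction.

\smallskip
\textbf{Step 2: some component dominates $X'$.}
Suppose first that $d\ge3$. By Notation \ref{not:B}, applied in genus $h-1$,
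\[
\dim B_d\ge2(h-2)>h-1\ge\dim W.
\]
So $B_d$ occurs exactly once in $J$, say in $\Jac D_1$. Every $B_e$ has dimension at least $h-2$, so Step 1 gives $\dim W_1\le1$. As $\dim A_1\ge\dim B_d\ge8$, we have $D_1\in\cR$.

If $d=2$, then $B_d\sim P'$ has dimension at least $5k+2$, by \eqref{eq:k}. Again it occurs exactly once in $J$, on a component $D_1\in\cR$.

In both cases Proposition \ref{prop:key}(2) shows that $D_1$ dominates $X'_d=X'$.

\smallskip
\textbf{Step 3: the last unit of genus.}
The torus of $\Pic^0(D_0)$ has dimension $b_1(\Gamma)$, and that of $P_{x,y}$ has dimension $d-1$. Therefore
\[
g=\sum_{i\geq1} g(D_i)+b_1(\Gamma)\ \ge\ g(X')+d-1=g(X)-1.
\]
By \eqref{eq:k} we also have $g\le\dim P+h-1=g(X)-1$. So equality holds throughout. Thus $g(D_1)=g(X')$, which forces $D_1\cong X'$. Moreover, all other components are rational, and $W_0$ has no torus.

Identify $J$ with $\Jac X'$. As $W_0$ has no torus, $c\otimes\Q$ takes its values in an abelian subvariety of $\Jac X'$ that is isogenous to $P'$. By Lemma \ref{lem:end}, the only such subvariety is $P'$ itself. Now take $\gamma,p,q,f,u$ from Proposition \ref{prop:key}(1), with $e=d$. Then $p-q=c(\gamma)$ lies in $P'$ up to torsion, so $\pi(p)-\pi(q)$ is torsion in $\Jac C'$. Since $f(p)-f(q)=u(x)-u(y)$, this contradicts Lemma \ref{lem:xy}(3).
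\end{proof}

\begin{corollary}\label{cor:main}
Let $X\to C$ be a very general cover of type $(d,h,\mathbf a)$ with $h\ge6$ and $r$ branch points, and let $P$ be its Prym variety. If
\begin{equation}\label{eq:range}
\dim P\ge5h+d+\tau(d)-6,
\end{equation}
then $\gmin(P)=g(X)$. This applies if $d\ge7$ and $h\ge9$, if $d\ge9$, or if $r\ge8h$.
\end{corollary}

\begin{proof}
Under \eqref{eq:range}, the minimum in Theorem \ref{thm:main} is greater than $h-1$. So $\gmin(P)\ge\dim P+h=g(X)$. The surjection $1-\sigma:\Jac X\to P$ gives the opposite inequality.

By Riemann--Hurwitz, $\dim P\ge(d-1)(h-1)+dr/4$. Hence \eqref{eq:range} holds whenever
\[
(d-6)(h-2)+\frac{dr}{4}\ \ge\ \tau(d)+5.
\]
For $d\in\{7,8\}$ and $h\ge9$ this is immediate. For $d\ge9$ it follows from $h\geq6$ and $\tau(d)\le d/2+1$. For $d\le8$ and $r\ge8h$, the left-hand side is at least $(3d-6)h-2d+12$. This equals $8$ if $d=2$ and is at least $24$ if $d\ge3$. The right-hand side is $7$ if $d=2$ and is at most $9$ if $3\le d\le8$.
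\end{proof}

\end{document}
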